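\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\I}{\mathcal I}
\newcommand{\LL}{\mathcal L}
\newcommand{\ii}{{\rm i}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\init}{in}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\title[Counting complement components]{Imaginary projections: \\ Counting the components of the complement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a polynomial $p\in\C[z_1,\dots,z_n]$ of degree $d$, the complement of the closure of the imaginary projection has finitely many convex components. We prove that there are at most $d^n+O(d^{n-1})$ of them, which is the correct order of growth in every fixed dimension. We then show that the exact maximum is $\sum_{k=0}^n\binom dk$ in two large classes. The first consists of all hyperbolic polynomials in the sense of G{\aa}rding, and includes all stable polynomials. The second consists of the polynomials of large degree whose initial forms satisfy a mild condition on their singularities. For both classes we also find the exact maximum for unbounded components and the exact maximum for real coefficients.
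\end{abstract}

\maketitle

\section{Introduction}

The \emph{imaginary projection} of a polynomial $p\in\C[z]=\C[z_1,\dots,z_n]$ is the set
\[
\I(p)=\{y\in\R^n \,:\, p(x+\ii y)=0\text{ for some }x\in\R^n\}.
\]
It was introduced by J\"orgens, Theobald and de Wolff \cite{JTW}, who proved that the open set
\[
\Omega(p)=\R^n\setminus\overline{\I(p)}
\]
has finitely many components, all of them convex. These components are the bases of the maximal tube domains on which $p$ has no zero. We write $N(p)$ for their number and $N_\infty(p)$ for the number of unbounded ones.

One reason to study the components comes from stability and hyperbolicity. A polynomial is stable if $\Omega(p)$ contains the open positive orthant, and conically stable if it contains a prescribed open convex cone. For a homogeneous polynomial, the components are the hyperbolicity cones \cite{JT}. A second reason is the analogy with amoebas, whose complement components are counted by lattice points of the Newton polytope \cite{FPT}. That count uses the compactness of the fibers of the amoeba map, and it has had no counterpart for imaginary projections.

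Products of $d$ linear polynomials realize every arrangement of $d$ hyperplanes as an imaginary projection. Hence $N(p)$ can be as large as
\[
\Phi_n(d)=\sum_{k=0}^n\binom dk,
\]
see \cite[Section 4]{JTW}. For homogeneous $p$, J\"orgens and Theobald proved the sharp bound $2\Phi_{n-1}(d-1)$. Their proof rests on Kummer's theorem that an irreducible form has at most one pair of hyperbolicity cones \cite{Kummer}. Irreducible non-homogeneous polynomials can have more than two components, and J\"orgens and Theobald asked for the maximal number of bounded or unbounded components in this case \cite[Question 1.4]{JT}. Gardoll, Sayyary Namin and Theobald \cite{GST} settled the case of conics. They close their paper with the problem of finding the maximum in degree $d\ge3$, and of deciding whether it is the same for real and for complex coefficients. We know of no earlier general upper bound other than those that follow from quantifier elimination.

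Our goal is to show that hyperplane arrangements govern this problem in every dimension. We first prove, with no assumption on $p$, that
\[
N(p)\le d^n+3(2d+4)^{n-1},
\]
see Theorem~\ref{th:general}. So for fixed $n$ the maximal number of components, and also the maximal number of bounded components, has order $d^n$.

Next we consider polynomials that are hyperbolic in the sense of G{\aa}rding. This class contains all stable and conically stable polynomials. We show that $d$ hyperplanes always suffice to separate the components from each other, see Theorem~\ref{th:hyperbolic}. This gives, for all $n$ and $d$, the sharp bounds
\begin{equation}\label{eq:bounds}
N(p)\le\Phi_n(d),\qquad N_\infty(p)\le2\Phi_{n-1}(d-1),\qquad N(p)\le\Psi_n(d)\ \text{ if $p$ is real}.
\end{equation}
Here $\Psi_n(d)$ is the maximal number of regions of a centrally symmetric arrangement of at most $d$ hyperplanes, computed in Lemma~\ref{le:arr}. The second bound contains that of J\"orgens and Theobald.

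Without hyperbolicity the components can still be separated by hyperplanes, but we can only bound their number by a multiple of $d$. Our main result, Theorem~\ref{th:main}, states that the three bounds \eqref{eq:bounds} nevertheless hold for $n\ge3$ and all large $d$, provided $p$ is \emph{tame}. Tameness places no condition on the terms of lower degree. It holds, for example, if the initial form is squarefree and no real point of its generic plane section lies on three singular branches. In both classes the complex maximum exceeds the real one by
\[
\Phi_n(d)-\Psi_n(d)=(1+o(1))\,\frac{d^{n-1}}{2\,(n-2)!}.
\]

Two limitations should be kept in mind. For polynomials outside the two classes we obtain the order of growth but not the exact maximum. Moreover, the set $\R^n\setminus\I(p)$ can have components with empty interior, such as the points and segments found in \cite{GST}, and we do not count those. Every other component of $\R^n\setminus\I(p)$ contains a component of $\Omega(p)$, so there are at most $N(p)$ of them.

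Several ideas are adapted from elsewhere. The general bound uses intersection numbers of twisted cycles \cite{KY}. The cycles are analogous to those attached to coamoebas in \cite{BFP}, and the resulting matrix is modeled on Varchenko's matrix of an arrangement \cite{Varchenko}. Our hyperplanes arise from localizations at infinity \cite{ABG,Hormander}, and they play a role similar to that of the shell of a coamoeba \cite{FJ}. The final count uses shattered sets in the manner of Pajor \cite{Pajor}.

Section~\ref{se:prelim} collects background and introduces the asymptotic hyperplanes. Section~\ref{se:general} treats arbitrary polynomials and Section~\ref{se:hyperbolic} hyperbolic ones. The main theorem is stated in Section~\ref{se:main} and proved in Section~\ref{se:tame}. Section~\ref{se:outlook} lists open questions.

\section{Preliminaries and background}\label{se:prelim}

Throughout, $n\ge2$ and $p$ has degree $d\ge1$. We write $p_j$ for the homogeneous part of degree $j$, $h=\init(p)=p_d$ for the initial form, and $\Omega=\Omega(p)$. A \emph{plane} is a two-dimensional linear subspace of $\R^n$. \emph{Generic} means outside a proper algebraic subset. Constants in $O(\cdot)$ depend only on $n$.

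\begin{theorem}[{\cite[Theorem 4.1]{JTW}}]
The set $\Omega(p)$ has finitely many components, and they are convex.
\end{theorem}

We use two closedness properties repeatedly. By Hurwitz's theorem, a non-zero polynomial that is a limit of scalar multiples of real translates of $p$ has no zero in $\R^n+\ii\Omega$. Likewise, if real affine functions $\ell_j$ without zeros in $\Omega$ converge to a non-constant function $\ell$, then $\ell$ has no zero in $\Omega$. Since there are finitely many components, $\sign\ell_j=\sign\ell$ on $\Omega$ for large $j$.

\subsection{Arrangements}
An arrangement of at most $d$ hyperplanes in $\R^n$ has at most $\Phi_n(d)$ regions. It cuts a sphere into at most $2\Phi_{n-1}(d-1)$ pieces, so it has at most that many unbounded regions. Both classical bounds are attained in general position; see \cite{Zaslavsky}. For $\nu\in\R^n\setminus\{0\}$ and $c\in\R$, the polynomial $\nu\cdot z+\ii c$ has imaginary projection $\{\nu\cdot y+c=0\}$. Every arrangement invariant under $y\mapsto-y$ therefore comes from a real product of linear polynomials.

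\begin{lemma}\label{le:arr}
With the convention $\binom{-1}{n}=0$, we have
\[
\Psi_n(d)=\max_{c+2m=d}\left(\sum_{k=0}^n[t^k]\,(1+t)^c(1+2t)^m-\binom{c-1}{n}\right).
\]
As $d\to\infty$, we have $\Phi_n(d)-\Psi_n(d)=(1+o(1))\,d^{n-1}/(2(n-2)!)$ and
\[
\Psi_n(d+2)-\Psi_n(d)\ge(2-o(1))\,d^{n-1}/(n-1)!.
\]
\end{lemma}

\begin{proof}
A symmetric arrangement consists of $c$ hyperplanes through the origin and $m$ parallel pairs. Adding hyperplanes or making a small perturbation loses no region. So we may assume that $c+2m=d$ and that the arrangement is generic among those of its type. Each set of at most $n$ hyperplanes containing no parallel pair then defines its own flat, except that all $n$-sets of central hyperplanes define the origin. In Zaslavsky's formula \cite{Zaslavsky} for the number of regions as a sum of absolute M\"obius values, the origin contributes $\binom{c-1}{n-1}$ instead of $\binom cn$ when $c\ge n$. Every other flat contributes $1$. This proves the formula.

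The deficit against $\Phi_n(d)$ is $m\binom{d-2}{n-2}+\binom{c-1}n+O(d^{n-2})$. At its minimum $c=o(d)$, which gives the first asymptotic statement. A new generic hyperplane adds as many regions as the arrangement induced on it has. This is at least the number of vertices of that arrangement, which is $(1-o(1))\binom d{n-1}$. Adding a generic pair gives the second statement.
\end{proof}

\subsection{Roots along lines}

\begin{lemma}\label{le:strip}
Let $y,y'\in\Omega$ and $h(y'-y)\ne0$. The number $\delta(y,y')$ of roots of $t\mapsto p(x+\ii y+t(y'-y))$ in the strip $0<\im t<1$ does not depend on $x\in\R^n$. It is positive if $y$ and $y'$ lie in different components.
\end{lemma}

\begin{proof}
The leading coefficient is $h(y'-y)$, and no root lies on the boundary of the strip. Hence the number is locally constant in $(x,y,y')$. If it is zero, then the segment $[y+w,y'+w]$ misses $\I(p)$ for all small $w$, so $[y,y']\subset\Omega$.
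\end{proof}

\begin{definition}\label{de:split}
A zero $u\in\R^n\setminus\{0\}$ of $h$ of multiplicity $\mu$ is \emph{split} if
\begin{equation}\label{eq:split}
\lim_{s\to\infty}s^{\mu-d}p(su+z)=c\prod_{j=1}^\mu(\nu\cdot z+\gamma_j)
\end{equation}
with $c\ne0$, $\nu\in\R^n\setminus\{0\}$ and $\gamma_j\in\C$. The functions $\ell_j(y)=\nu\cdot y+\im\gamma_j$ are the \emph{asymptotic functions} at $u$. A plane $L$ is \emph{good} if $h|_L\not\equiv0$ and every zero of $h$ in $L\setminus\{0\}$ is split with $\nu|_L\ne0$.
\end{definition}

The limit \eqref{eq:split} is the leading coefficient of $p(su+z)$ as a polynomial in $s$. It follows that $\nu\cdot u=0$ and that, up to a common real factor, the $\ell_j$ depend only on the line $\R u$. By Hurwitz's theorem they have no zero in $\Omega$.

\begin{lemma}\label{le:roots}
Let $L$ be a good plane with a basis $v,e$ such that $h(e)\ne0$. Normalize the asymptotic functions at the zeros in $L$ by $\nu\cdot e=1$.
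\begin{enumerate}
\item Let $y\in\Omega$, and let $\Delta\subset\C$ be a disc with no root $\tau$ of $h(v+\tau e)$ on its boundary. For large $s>0$, the number of roots $t\in s\Delta$ of $p(sv+\ii y+te)$ with $\im t<0$ is
\[
\#\{\text{roots }\tau\in\Delta:\im\tau<0\}+\#\{\ell:\ell(y)>0\},
\]
where $\ell$ runs over the asymptotic functions at the real zeros $v+\tau e$ with $\tau\in\Delta$.
\item If $e=y'-y$ for points $y,y'$ in different components, then some asymptotic function at a zero in $L$ has opposite signs at $y$ and $y'$.
\end{enumerate}
\end{lemma}

\begin{proof}
The quotients $t/s$ converge to the roots $\tau$. Let $\tau$ be real and $u=v+\tau e$. By \eqref{eq:split}, the lowest homogeneous part of $h(u+z)$ is $c(\nu\cdot z)^\mu$, so $\tau$ has multiplicity $\mu$. The corresponding $\mu$ roots are $t=s\tau-\gamma_j-\ii\,\nu\cdot y+o(1)$, and their imaginary parts tend to $-\ell_j(y)\ne0$. This proves (1). For (2), take $\Delta$ large. Replacing $y$ by $y'$ shifts the roots by $-\ii$, so the count in (1) increases by $\delta(y,y')>0$.
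\end{proof}

\section{Imaginary projections of arbitrary hypersurfaces}\label{se:general}

In this section we determine the order of growth of the maximal number of components.

\begin{theorem}\label{th:general}
Every $p\in\C[z_1,\dots,z_n]$ of degree $d$ satisfies
\[
N(p)\le d^n+3(2d+4)^{n-1}.
\]
\end{theorem}

Choose a set $Y$ with one point in each component, such that $h(y'-y)\ne0$ for distinct $y,y'\in Y$. For $y\in Y$ let $\theta_y:\R^n\to\R$ be a continuous argument of $x\mapsto p(x+\ii y)$. If $u$ is real and $h(u)\neq0$, then $\theta_y(x+su)$ has a limit $\theta_y^\infty(u)$ as $s\to+\infty$. This limit is an argument of $h(u)$ and does not depend on $x$. We obtain integers
\[
m_{yy'}(u)=\frac{\theta_y^\infty(u)-\theta_{y'}^\infty(u)}{2\pi},\qquad M(y,y')=m_{yy'}(y'-y),\qquad M(y,y)=0.
\]

\begin{lemma}\label{le:matrix}
For small $\kappa>0$, the matrix $G=(\kappa^{M(y,y')})_{y,y'\in Y}$ is invertible.
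\end{lemma}

\begin{proof}
Let $e=y'-y\ne0$. The argument principle on the strip of Lemma~\ref{le:strip} gives
\[
M(y,y')+M(y',y)=m_{yy'}(e)-m_{yy'}(-e)=\delta(y,y')\ge1.
\]
Now let $h(u)\ne0$, and apply the argument principle to $t\mapsto p(su+\ii y+te)$ on the half-strip $\re t\ge0$, $0\le\im t\le1$. As $s\to\infty$, the variation of the argument along the left edge tends to zero. So for large $s$ the number of roots is $m_{yy'}(e)-m_{yy'}(u)$, and hence $m_{yy'}(u)\le M(y,y')$. Since $m_{yy''}=m_{yy'}+m_{y'y''}$, the function $M$ satisfies the triangle inequality.

The sum of $M$ along a cycle $y_1,\dots,y_k$ of $k\ge2$ distinct points is therefore at least $M(y_1,y_2)+M(y_2,y_1)\ge1$. Expanding the determinant shows that $\det G\to1$ as $\kappa\to0$.
\end{proof}

We will realize $G$ as an intersection matrix. For this the planes $\R^n+\ii y$ have to be tilted without meeting a zero of $p$. The argument is the usual one for localizations at infinity; compare \cite[Section 10.2]{Hormander}.

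\begin{lemma}\label{le:tilt}
Let $y\in\Omega$ and $T>0$. For large $R$ we have $p(x+\ii(y+\lambda x))\ne0$ whenever $x\in\R^n$, $|x|\le R$ and $0\le\lambda\le T/R$.
\end{lemma}

\begin{proof}
For bounded $x$ this holds because $\Omega$ is open. It remains to exclude zeros $x+\ii y+\ii rx/|x|$ with $0\le r\le T$ and $|x|$ arbitrarily large. If they exist, we can choose them semialgebraically as $x(s),r(s)$ with $|x(s)|=s$, for all large $s$. Let $w(s)$ be the Euclidean norm of the coefficient vector of $z\mapsto p(x(s)+z)$. Then
\[
x(s)/s\to u,\qquad r(s)\to r_0,\qquad p(x(s)+z)/w(s)\to Q(z)\not\equiv0.
\]
For real $c$, the Puiseux expansions give $x(s+c)-x(s)\to cu$ and $w(s+c)/w(s)\to1$. Thus $Q(z+cu)=Q(z)$ for real $c$, and hence for complex $c$. We get $Q(\ii y)=Q(\ii y+\ii r_0u)=0$, contrary to Hurwitz's theorem.
\end{proof}

We need two results on the topology of varieties. First, a morphism from a complex variety to $\C$ is a locally trivial fibration outside finitely many values \cite[Corollaire 5.1]{Verdier}. Second, the complement of a hypersurface $g=0$ in $\PP^k$ is obtained, up to homotopy, from a generic hyperplane section by attaching $k$-cells, whose number is the degree of the gradient map of $g$ \cite[Theorem 1]{DP}. This degree is at most $(\deg g-1)^k$. Adding the hyperplane at infinity and using induction, we obtain
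\begin{equation}\label{eq:betti}
\dim H_j(\C^k\setminus\{g=0\};\LL)\le(\deg g)^j
\end{equation}
for every non-constant polynomial $g$ and every local system $\LL$ of rank one.

\begin{proof}[Proof of Theorem~\ref{th:general}]
Let $U=\C^n\setminus\{p=0\}$, fix $\kappa$ as in Lemma~\ref{le:matrix}, and let $\LL$ be the real local system on $U$ spanned by the branches of $\kappa^{-\arg p/2\pi}$. Choose $\rho>0$ with $|y|\le\rho$ for $y\in Y$. For large $R$ put $\lambda=5\rho/R$ and
\[
A_y=\{x+\ii y:|x|\le R\},\qquad B_y=\{x+\ii(y+\lambda x):|x|\le R\}.
\]
By Lemma~\ref{le:tilt}, the disc $A_y$ deforms to $B_y$ inside $U$. We carry the argument $\theta_y$ along this deformation, and so obtain trivializations of $\LL$ on both discs.

The discs $B_y$ and $A_{y'}$ meet transversally in one point, where $x=(y'-y)/\lambda$. The sign of the intersection does not depend on $y,y'$. For $y=y'$ the two arguments agree at this point. For $y\ne y'$, the variation of $\arg p$ along the segment from $x+\ii y$ to $x+\ii y'$ tends to zero as $R\to\infty$. So for large $R$ the two arguments differ by exactly $2\pi M(y,y')$. Up to a common sign, the twisted intersection numbers are therefore the entries of $G$.

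Define $f:U\to\C$ by $f(z)=\sum z_j^2$, and put
\begin{align*}
D&=\{w:\re w\ge R^2/2,\ |\im w|\le2\rho R\},\\
D'&=\{w:\re w\ge R^2/2,\ \im w\ge3\rho R\}.
\end{align*}
On $A_y$ we have $|\im f|\le2\rho R$. At a point of $B_y$ with $\re f\ge R^2/2$ we have $|x|^2\ge R^2/2$, so
\[
\im f=2x\cdot y+2\lambda|x|^2\ge3\rho R.
\]
For large $R$, the boundaries of all the discs satisfy $\re f\ge R^2/2$.

Let $U'=U\setminus f^{-1}(D')$. The estimates show that each $A_y$ defines a class in
\[
H=H_n(U',f^{-1}(D);\LL).
\]
They also show that $B_y\cap U'$ is a submanifold without boundary, closed in $U'$ and disjoint from $f^{-1}(D)$. Intersection with it is a linear form on $H$. Since $G$ is invertible, $N(p)\le\dim H$.

For large $R$, the map $f$ is a trivial fibration over the half-plane $\re w>R^2/3$. This half-plane stays contractible when $D'$ is removed. By excision, $U'$ has the same homology as $U$. Also, $f^{-1}(D)$ retracts onto the fiber $F=f^{-1}(R^2)$. By \eqref{eq:betti},
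\[
\dim H\le\dim H_n(U;\LL)+\dim H_{n-1}(F;\LL)\le d^n+\dim H_{n-1}(F;\LL).
\]
Cover $F$ by the open sets $z_1\ne R$ and $z_1\ne-R$. Consider the stereographic parametrizations
\[
z=\frac{R}{w\cdot w+1}\bigl(\pm(w\cdot w-1),\,2w\bigr),\qquad w\in\C^{n-1}.
\]
They identify each of these sets, and their intersection, with the non-vanishing set of a polynomial of degree at most $2d+4$ on $\C^{n-1}$. The Mayer--Vietoris sequence and \eqref{eq:betti} give $\dim H_{n-1}(F;\LL)\le3(2d+4)^{n-1}$.
\end{proof}

\begin{corollary}\label{co:order}
For fixed $n$, the maximal number of components of $\Omega(p)$ in degree $d$, and the maximal number of bounded components, both lie between $d^n/n!-O(d^{n-1})$ and $d^n+O(d^{n-1})$.
\end{corollary}

\begin{proof}
The set $\Omega(z_1^2+\dots+z_n^2+R^2)$ is the open ball of radius $R$ \cite[Section 5]{JTW}. For large $R$, multiply this quadric by $d-2$ linear polynomials that define an arrangement in general position. The product has $\Phi_n(d-2)$ bounded components.
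\end{proof}

\section{Hyperbolic and stable polynomials}\label{se:hyperbolic}

We call $p$ \emph{hyperbolic} if $\Omega(p)$ contains a translate of a non-empty open convex cone. By \cite[Theorem 12.4.4]{Hormander}, this is equivalent to G{\aa}rding's condition: there is a real $e$ with $h(e)\ne0$ such that the roots of $t\mapsto p(x+te)$, $x\in\R^n$, have imaginary parts bounded from above. The polynomial need not be real or homogeneous.

\begin{theorem}\label{th:hyperbolic}
Let $p$ be hyperbolic of degree $d$. There is an arrangement of at most $d$ hyperplanes, disjoint from $\Omega(p)$, each of whose regions contains at most one component of $\Omega(p)$. If $p$ is real, the arrangement can be chosen centrally symmetric.
\end{theorem}

\begin{proof}
Choose $e$ in the cone with $h(e)\ne0$. Then $Te\in\Omega$ for all large $T$, so the roots of $p(x+te)$ have imaginary parts bounded from above, uniformly in $x\in\R^n$. The sum of these imaginary parts is an affine function of $x$, and hence constant. So there is a constant $C$ with $|\im t|\le C$ for all these roots.

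\emph{Step 1. For generic $v$, the plane $L_v$ spanned by $v$ and $e$ is good.} This is the classical necessary condition on lower-order terms \cite{Lax}, and we include the proof. The roots of $p(sv+te)$ have Puiseux expansions
\[
t=\tau s+\sum_{0<r<1}c_rs^r+O(1)\qquad(s\to\infty).
\]
The imaginary part is bounded for both signs of $s$ and for all determinations of the powers. Hence $\tau$, $c_r$ and $c_r\exp(\ii\pi r)$ are real, which forces $c_r=0$.

Let $g$ be an irreducible factor of $h$ of multiplicity $\mu$, and let $u=v+\tau e$ be a zero of $g$. By the expansions, $p(su+te)$ has degree $d-\mu$ in $s$. Therefore $\partial_e^kp_{d-j}(u)=0$ for $j+k<\mu$. The points $u$ obtained from generic real $v$ are Zariski dense in $\{g=0\}$. So $g^{\mu-j}$ divides $p_{d-j}$ for $j\le\mu$, and
\begin{equation}\label{eq:levi}
\lim_{s\to\infty}s^{\mu-d}p(su+z)=\sum_{j=0}^\mu\frac{p_{d-j}}{g^{\mu-j}}(u)\,(\nabla g(u)\cdot z)^{\mu-j}.
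\end{equation}
The vector $\nabla g(u)/\partial_eg(u)$ is real because the root $\tau$ is real for all nearby $v$. Thus $L_v$ is good. It carries $d$ asymptotic functions $\ell_j=\nu_j\cdot y+\im\gamma_j$, normalized by $\nu_j\cdot e=1$.

\emph{Step 2. The multiset of the $d$ functions $\sign\ell_j$ on $\Omega$ does not depend on the generic vector $v$.} The numbers $-\im\gamma_j$ are limits of imaginary parts of roots, so $|\im\gamma_j|\le C$. Fix a ball in $\Omega$ with center $Te$. The function $\ell_j$ has no zero in this ball and $|\ell_j(Te)|\le T+C$. So the $\nu_j$ are bounded independently of $v$.

Let $v=v(\lambda)$ run through a generic real affine line, and let $\lambda_0\in\R$. By \eqref{eq:levi}, the $d$ pairs $(\nu_j,\gamma_j)$ are algebraic functions of $\lambda$. In a punctured closed upper half-disc about $\lambda_0$ they are given by $d$ Puiseux series. The series for $\nu_j$ has no polar part. The imaginary part of the polar part of $\gamma_j$ is bounded on each of the two real half-lines at $\lambda_0$, so it vanishes on both. Hence $\ell_j$ has the same limit from both sides. This limit is non-constant, so $\sign\ell_j$ is the same function on $\Omega$ on both sides. Step 2 follows.

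\emph{Step 3.} Take points $y,y'$ in two different components such that $v=y'-y$ is generic. By Lemma~\ref{le:roots}(2), an asymptotic function of $L_v$ separates the two components. By Step 2, the same holds for one fixed generic plane $L_{v_0}$. Its asymptotic functions define the required arrangement. If $p$ is real, the $\gamma_j$ at each zero are permuted by conjugation, so the arrangement is symmetric.
\end{proof}

The products of linear polynomials described in Section~\ref{se:prelim} are hyperbolic. We conclude:

\begin{corollary}
For all $n\ge2$ and $d\ge1$, the three bounds \eqref{eq:bounds} hold for hyperbolic polynomials, and each is attained.
\end{corollary}

For conics we have $\Phi_2(2)=\Psi_2(2)=4$, in agreement with \cite{GST}. For hyperbolic plane cubics the two maxima already differ, since $\Phi_2(3)=7$ and $\Psi_2(3)=6$.

\section{The main bound for tame polynomials}\label{se:main}

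From now on $n\ge3$. A \emph{real branch} of a complex plane curve at a real point is an irreducible analytic germ of the curve that contains infinitely many real points.

\begin{definition}
A form $g\in\C[z]$ is \emph{tame} if, for a generic three-dimensional subspace $\Pi\subseteq\R^n$, the projective plane curve $g|_\Pi=0$ has the following properties:
\begin{enumerate}
\item it has finitely many real singular points, where points on multiple components count as singular;
\item at each of them, at most two real branches are themselves singular.
\end{enumerate}
A polynomial is \emph{tame} if it is a product of polynomials with tame initial forms.
\end{definition}

Any number of smooth branches may pass through a point, with arbitrary tangencies. A squarefree form can fail to be tame only if three cusps of its generic plane section meet in one point. In particular, it is tame if that section has no point of multiplicity six or more. The extremal examples of Section~\ref{se:prelim} and Corollary~\ref{co:order} are tame.

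\begin{theorem}[\textbf{Main Theorem}]\label{th:main}
For every $n\ge3$ there is a number $d_0(n)$ such that every tame $p\in\C[z_1,\dots,z_n]$ of degree $d\ge d_0(n)$ has the following properties.
\begin{enumerate}
\item $N(p)\le\Phi_n(d)$. If equality holds, then $\init(p)$ is a constant times a product of real linear forms.
\item $N_\infty(p)\le2\Phi_{n-1}(d-1)$.
\item If $p$ is real, then $N(p)\le\Psi_n(d)$.
\end{enumerate}
Each of the three bounds is attained.
\end{theorem}

The proof occupies the next section. Together with Lemma~\ref{le:arr} and the example in Corollary~\ref{co:order}, the theorem has the following consequence.

\begin{corollary}
Among tame polynomials of degree $d$ in $n\ge3$ variables, the maximal number of bounded components is $d^n/n!+O(d^{n-1})$. The maximum of $N(p)$ for complex coefficients exceeds that for real coefficients by $(1+o(1))\,d^{n-1}/(2(n-2)!)$.
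\end{corollary}

\section{Polynomials with tame initial forms}\label{se:tame}

The proof has three parts. We group the real zeros of the initial form according to how their asymptotic hyperplanes divide $\Omega$, and show that each group is a union of global Lipschitz graphs. We then bound the number of groups and their mutual crossings by B\'ezout's theorem. Finally we convert these bounds into a count of components.

Write $p=q_1\cdots q_r$, where the forms $h_\alpha=\init(q_\alpha)$ are tame. We may assume that $\Omega=\Omega(p)$ has at least two components. Let $Z$ be the disjoint union of the real zero sets of the $h_\alpha$. Thus a point of $Z$ is labeled by a factor, and a common zero of two forms occurs twice.

Call a non-zero point $u\in Z$ with label $\alpha$ \emph{regular} if $\nabla h_\alpha(u)\ne0$. By tameness, the remaining points form a set of dimension at most $n-2$. At a regular point,
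\[
s^{1-\deg q_\alpha}\,q_\alpha(su+z)\to\nabla h_\alpha(u)\cdot z+g_\alpha(u),
\]
where $g_\alpha$ is the homogeneous part of $q_\alpha$ of degree $\deg q_\alpha-1$. This limit has no zero in $\R^n+\ii\Omega$. Hence $\nabla h_\alpha(u)$ is a multiple of a real vector, since otherwise its real and imaginary parts would define a surjection $\R^n\to\R^2$. So $u$ is a split zero for $q_\alpha$, with one asymptotic function $\ell_u$. By Bertini's theorem, a generic plane is good for all factors.

\subsection{Cuts and sheets}
A \emph{cut} is a non-constant function $\eps:\Omega\to\{\pm1\}$ of the form $\sign\ell$, where $\ell$ is an affine function without zeros in $\Omega$. We say that $\ell$ \emph{represents} $\eps$. There are finitely many cuts, and we keep one from each pair $\pm\eps$.

Let $K_\eps$ be the open convex cone generated by the vectors $y-y'$ with $\eps(y)=1$ and $\eps(y')=-1$. The linear part of any representative of $\eps$ is positive on $K_\eps$. Let $W_\eps\subseteq Z$ be the set of regular points $u$ with $\sign\ell_u=\pm\eps$. It is open and closed in the set of regular points, and invariant under non-zero real scalings.

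\begin{proposition}\label{pr:sheets}
There is a semialgebraic cone $B\subset\R^n$ of dimension at most $n-2$ with the following property. For each cut $\eps$ there are a compact convex set $D_\eps$ of linear parts of representatives of $\eps$, and finitely many positively homogeneous functions $f:\R^n\to\R$, the \emph{sheets} of $\eps$, such that:
\begin{enumerate}
\item for all $u,u'\in\R^n$ there is $\nu\in D_\eps$ with $f(u)-f(u')=\nu\cdot(u-u')$;
\item each sheet has a label $\alpha$, and $h_\alpha$ vanishes on its zero set;
\item outside $B$, the labeled zero sets of the sheets partition $W_\eps$;
\item if $\eps$ has exactly one sheet, then this sheet is an odd function.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix $\eps$ and a generic $e\in K_\eps$, and write $\R^n=E\oplus\R e$. The representatives $\nu\cdot y+c$ of $\eps$ with $\nu\cdot e=1$ form a closed convex set. It is bounded, because $\nu$ is positive on a fixed neighborhood of $e$ and the function changes sign between two fixed points. Let $D_\eps$ be the set of these $\nu$.

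We treat one factor at a time and write $q,h,g$ for $q_\alpha,h_\alpha,g_\alpha$ within this proof. Where $\partial_eh(u)\ne0$, we normalize
\begin{equation}\label{eq:ell}
\ell_u(y)=\frac{\nabla h(u)}{\partial_eh(u)}\cdot y+\im\frac{g(u)}{\partial_eh(u)}.
\end{equation}
Since $e\in K_\eps$, the sign function of \eqref{eq:ell} is never $-\eps$. A regular zero $u$ lies in $W_\eps$ exactly if $\partial_eh(u)\ne0$ and $\sign\ell_u=\eps$.

For $v\in E$ outside a proper algebraic cone $\Sigma$, the real roots $t$ of $h(v+te)$ are simple and are locally given by analytic functions of $v$. Let $t_1(v)<\dots<t_k(v)$ be those with $v+te\in W_\eps$. The number $k$ is locally constant, and the functions $f_j(v+te)=t-t_j(v)$ have gradients in $D_\eps$.

\smallskip
\emph{Claim. Along a generic affine line $v(\lambda)$ in $E$, the tuple $(t_1,\dots,t_k)$ has the same length and the same limit on both sides of every $\lambda_0\in\R$.}
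\smallskip

The claim implies the proposition. It shows that $k$ is constant on $E\setminus\Sigma$. Integrating the gradient along a segment gives (1) for generic $u,u'$, since $D_\eps$ is compact and convex. So the $f_j$ extend to Lipschitz functions on $\R^n$ that satisfy (1) and (2). The sheets of $\eps$ are these functions, collected over all factors. Let $B$ be the union, over all cuts and factors, of the real zeros lying above $\Sigma$. Then (3) holds, and (4) follows from $t_j(-v)=-t_{k+1-j}(v)$.

To prove the claim, consider the curve $h(v(\lambda)+te)=0$ in the coordinates $(\lambda,t)$. It is an affine part of a generic plane section. For a real point $u_0=v(\lambda_0)+t_0e$ of this curve, we must show that equally many half-branches in $W_\eps$ arrive at $u_0$ from the left and from the right. Suppose first that $u_0$ is regular. If $u_0\in W_\eps$, then the curve is locally a graph over $\lambda$, and all its nearby real points lie in $W_\eps$. If $u_0\notin W_\eps$, then none of them do. In both cases the two numbers agree.

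Now let $u_0$ be singular. We first observe that no limit of tangent hyperplanes at $u_0$ contains $e$. The pairs consisting of a regular point of $\{h=0\}\subset\PP^{n-1}$ and its tangent hyperplane have a closure of pure dimension $n-2$. Its part over the singular points has dimension at most $n-3$. For generic $e$, the pairs in this part whose hyperplane contains $e$ have dimension at most $n-4$. Their base points project from $e$ to a set of codimension at least two in $\PP^{n-2}$, which a generic line avoids. Consequently, the linear part of \eqref{eq:ell} is bounded near $u_0$.

Each real branch at $u_0$ has an injective real analytic parametrization $\lambda-\lambda_0=\pm\sigma^m$, $t=t(\sigma)$. For odd $m$ its two halves lie on opposite sides of $\lambda_0$, and for even $m$ on the same side. By the observation above, $dt/d\lambda$ is bounded. So a branch with even $m$ is singular, and by tameness there are at most two such branches.

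The coefficients of \eqref{eq:ell} are real meromorphic functions of $\sigma$, and only the constant term can have a pole. If it has one, then $\sign\ell_u$ is a constant function on $\Omega$ along each half. If not, then $\ell_u$ extends to $\sigma=0$, and both halves have the same sign function. In particular, branches with odd $m$ contribute equally to both sides.

Choose a small disc $\Delta$ about $t_0$, and then a small $\eta>0$. For $y\in\Omega$ and large $s$, count the roots $t\in s\Delta$ of $q(sv(\lambda)+\ii y+te)$ with $\im t<0$. This number is constant for $|\lambda-\lambda_0|\le\eta$, because no root meets the real axis or the boundary of $s\Delta$. Apply Lemma~\ref{le:roots}(1) at $\lambda_0\pm\eta$. It shows that the sum of $\sign\ell_u$ over the right half-branches, minus the sum over the left ones, is constant on $\Omega$. After we discard constant terms and cancel the branches with odd $m$, we find that
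\[
\sum_\beta s_\beta\,\eps_\beta\quad\text{is constant on }\Omega.
\]
Here $\beta$ runs over the branches with even $m$ and non-constant sign function $\eps_\beta$, and $s_\beta=\pm1$ records the side of $\beta$. The sum has at most two terms. If $\eps_\beta=\eps$ for one of them, there must be a second term, and $s_{\beta'}\eps_{\beta'}=-s_\beta\eps$. Since $\eps_{\beta'}\ne-\eps$, we get $\eps_{\beta'}=\eps$ and $s_{\beta'}=-s_\beta$. This proves the claim.
\end{proof}

We call a cut a \emph{wall} if it has at least one sheet. A wall is \emph{simple} if it has exactly one sheet, and \emph{multiple} otherwise. We denote the number of simple walls by $a$ and put $b=d-a$.

\begin{lemma}\label{le:walls}
\begin{enumerate}
\item Any two components of $\Omega$ are separated by a wall.
\item We have $b\ge0$, and every plane meets $K_\eps$ for at most $\lfloor b/2\rfloor$ multiple walls $\eps$.
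\item There are at most $4^nn!\lfloor b/2\rfloor$ multiple walls. If $b\le3$, there are at most $d$ walls in total.
\item If $p$ is real, the simple walls can be represented by a centrally symmetric arrangement of $a$ hyperplanes.
\item If $b=0$, then $h$ is a constant times a product of real linear forms.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take generic points $y,y'$ in the two components. By convexity they lie in different components of some $\Omega(q_\alpha)$. A generic plane through $y'-y$ is good and meets $B$ at most in the origin. Now apply Lemma~\ref{le:roots}(2) and Proposition~\ref{pr:sheets}(3).

(2) The cones are open, so we may assume that the plane $L$ is generic. Then $Z$ contains at most $d$ labeled lines of $L$ through the origin, and none of them lies in $B$. A simple wall contributes such a line because its sheet is odd. Suppose that $u\in L\cap K_\eps$, and complete $u$ to a basis $u,v$ of $L$. By Proposition~\ref{pr:sheets}(1), each sheet of $\eps$ vanishes exactly once on $v+\R u$. Moreover $u\notin W_\eps$, since the linear part of $\ell_u$ would vanish at $u$. Hence the number of sheets of $\eps$ equals the number of labeled lines of $L$ in $W_\eps$. So a multiple wall whose cone meets $L$ contributes at least two lines.

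(3) Choose a finite set $Y\subset\Omega$ that meets every component and affinely spans $\R^n$. Take a simplex $S$ of maximal volume with vertices in $Y$, and use affine coordinates in which $S$ is the standard simplex. Then $Y\subset[-1,1]^n$.

If a cut $\eps$ is constant on the vertices of $S$, then $K_\eps$ contains $y-S$ or $S-y$ for some $y\in Y$. Otherwise the edges of $S$ cut by $\eps$ contain a spanning tree. Suitably oriented, the edges of this tree lie in $K_\eps$, and together with the origin they span a simplex of volume $1/n!$. In both cases $K_\eps\cap[-2,2]^n$ has volume at least $1/n!$. By (2), each point lies in at most $\lfloor b/2\rfloor$ of the cones of multiple walls. This gives the first bound.

Any two cones are met by a common plane. So for $b\le3$ there are at most $\lfloor b/2\rfloor$ multiple walls.

(4) We may take the $q_\alpha$ irreducible, since factors of tame forms are tame. Conjugation permutes them up to scalars and reflects the asymptotic hyperplanes in the origin. By the description of the number of sheets in (2), the map $\eps(y)\mapsto\eps(-y)$ permutes the simple walls up to sign. For an orbit of size two, choose representatives $\ell(y)$ and $\ell(-y)$. For a fixed wall, the identity $\eps(-y)=\eps(y)$ is impossible because $\ell(y)+\ell(-y)$ is constant. So $\eps(-y)=-\eps(y)$, and the linear form $\ell(y)-\ell(-y)$ represents $\eps$.

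(5) The count in (2) is now tight. So each of the $d$ odd sheets $f$ vanishes on exactly one line of a generic plane. Suppose that $\{f>0\}$ is not convex. After a small perturbation, we find a generic segment along which $f$ takes the signs $+,-,+$. This gives two zero lines in a generic plane, a contradiction. Thus $\{f>0\}$ and its negative $\{f<0\}$ are convex, and their union is dense. So $\{f=0\}$ is a hyperplane. Sheets with the same label give different hyperplanes, and we obtain $d$ real linear factors of $h$.
\end{proof}

\subsection{Crossings of walls}
Let $A\subseteq\R^n$ be an affine subspace of dimension $k\ge2$ with direction space $A_0$. A set $T$ of walls is \emph{shattered on $A$} if its members take all $2^{|T|}$ sign patterns on $\Omega\cap A$.

A set that meets all open orthants has the origin in the interior of its convex hull. Hence any representatives of a shattered set $T$ define a surjection $A\to\R^T$. In particular, their linear parts are independent on $A_0$, and $|T|\le k$.

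\begin{lemma}\label{le:bezout}
Let $w(\eps)$ denote the number of sheets of $\eps$. Then
\[
k!\sum_T\prod_{\eps\in T}w(\eps)\le d^k,
\]
where $T$ runs over the $k$-element sets shattered on $A$.
\end{lemma}

\begin{proof}
Choose generic $x_1,\dots,x_k\in\R^n$. For labels $\alpha_1,\dots,\alpha_k$, consider the system
\begin{equation}\label{eq:system}
h_{\alpha_j}(z-x_j)=0\quad(1\le j\le k),\qquad z\in A_0\otimes\C.
\end{equation}
The complex variety of all solutions $(z,x_1,\dots,x_k)$ has dimension $k+k(n-1)=kn$. So for generic $x_j$ the system has finitely many solutions. The real solutions with some $z-x_j\in B$ form a set of dimension less than $kn$, so for generic $x_j$ there are none. By B\'ezout's theorem, the systems \eqref{eq:system} have at most $d^k$ labeled solutions in total.

Let $(\eps_1,\dots,\eps_k)$ be an ordering of a shattered set, and let $f_j$ be a sheet of $\eps_j$. Define
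\[
F:A_0\to\R^k,\qquad F(z)=\bigl(f_j(z-x_j)\bigr)_{j=1}^k.
\]
The linear maps $A_0\to\R^k$ whose $j$-th coordinate is given by an element of $D_{\eps_j}$ form a compact convex set $\mathcal D$ of isomorphisms. So there is $c>0$ with $|Pz|\ge c|z|$ for all $P\in\mathcal D$. By Proposition~\ref{pr:sheets}(1), we have $F(z)=F(0)+P_zz$ with $P_z\in\mathcal D$. Along the straight homotopy from $F$ to a fixed $P\in\mathcal D$, the norm at $z$ is therefore at least $c|z|-|F(0)|$. Thus $F$ has degree $\pm1$, and it has a zero.

This zero solves the system \eqref{eq:system} given by the labels of the $f_j$. By Proposition~\ref{pr:sheets}(3), the labeled solution determines the ordered tuple of sheets.
\end{proof}

Let $N(A)$ be the number of components of $\Omega$ that meet $A$, and let $r(A)$ be the number of sign patterns of the simple walls on $\Omega\cap A$. Clearly $r(A)\le\Phi_k(a)$.

\begin{proposition}\label{pr:count}
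There is a constant $C$, depending only on $n$, such that
\begin{align}
N(A)&\le\frac{a^k+d^k}{2\,k!}+Cd^{k-1},\label{eq:far}\\
N(A)&\le r(A)+\Bigl\lfloor\frac b2\Bigr\rfloor\left(\frac{d^{k-1}}{(k-1)!}+Cbd^{k-2}\right).\label{eq:near}
\end{align}
\end{proposition}

\begin{proof}
Consider the real functions on the set of components that meet $A$. By Lemma~\ref{le:walls}(1), this space is spanned by the products $\prod_{\eps\in T}\eps$ over sets $T$ of walls. If $T$ misses a sign pattern $(s_\eps)$, then $\prod_{\eps\in T}(1+s_\eps\eps)=0$, which expresses the product over $T$ by shorter products. So the products over shattered sets span the space. The products that involve only simple walls span a subspace of dimension at most $r(A)$.

Hence $N(A)$ is at most the number of shattered sets. It is also at most $r(A)$ plus the number of shattered sets that contain a multiple wall.

By Lemma~\ref{le:walls}(3) there are $O(d)$ walls, and so $O(d^{k-1})$ sets of size less than $k$. Let $s$ be the number of shattered $k$-sets of simple walls, and $s'$ the number of the other shattered $k$-sets. Then $s\le a^k/k!$, and $s+2s'\le d^k/k!$ by Lemma~\ref{le:bezout}. Adding these two inequalities gives \eqref{eq:far}.

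For \eqref{eq:near}, consider the sets that contain a multiple wall. By Lemma~\ref{le:walls}(3), only $O(\lfloor b/2\rfloor bd^{k-2})$ of them have size less than $k$, or have size $k$ and contain two multiple walls. It remains to count the shattered sets $T\cup\{\eps\}$, where $T$ consists of $k-1$ simple walls and $\eps$ is multiple.

Fix $T$ and representatives of its members. Their common zero set in $A$ is a line. The points of $\Omega\cap A$ with $\eps=1$ realize all sign patterns of $T$, so their convex hull meets this line. The same holds for $\eps=-1$. Hence one of the two directions of the line lies in $K_\eps$. By Lemma~\ref{le:walls}(2), this leaves at most $\lfloor b/2\rfloor$ choices of $\eps$ for each of the at most $d^{k-1}/(k-1)!$ sets $T$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}
We have $N(p)=N(\R^n)$. Each unbounded component is convex and so contains a ray. Choose one ray in each, and a linear form $\xi$ that is non-constant on all of them. For large $R$, the hyperplanes $A_\pm=\{\xi=\pm R\}$ satisfy
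\[
N_\infty(p)\le N(A_+)+N(A_-).
\]

For $k\in\{n-1,n\}$ put $\lambda_k=d^{k-1}/(k-1)!$. We have $\Phi_k(j+1)-\Phi_k(j)=\Phi_{k-1}(j)$. By this identity and Lemma~\ref{le:arr}, we can fix $\eta=\eta(n)\in(0,1)$ such that, for large $d$ and all $j\ge(1-\eta)d$,
\begin{gather*}
C\eta d^{k-1}\le\tfrac18\lambda_k,\qquad\Phi_k(j+1)-\Phi_k(j)\ge\tfrac78\lambda_k,\\
\Psi_n(j+2)-\Psi_n(j)\ge\tfrac74\lambda_n.
\end{gather*}

Suppose first that $b>\eta d$. Then \eqref{eq:far} gives
\[
N(A)\le(1-\eta/2)\,d^k/k!+Cd^{k-1}.
\]
The numbers $\Phi_n(d)$ and $\Psi_n(d)$ are asymptotic to $d^n/n!$, and $\Phi_{n-1}(d-1)$ is asymptotic to $d^{n-1}/(n-1)!$. So for large $d$ all three inequalities hold strictly.

Now let $b\le\eta d$. Then \eqref{eq:near} gives
\[
N(A)\le r(A)+\tfrac98\lfloor b/2\rfloor\lambda_k.
\]

(1) We obtain
\[
N(p)\le\Phi_n(a)+\tfrac9{16}b\lambda_n\le\Phi_n(d)-\tfrac5{16}b\lambda_n.
\]
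So $N(p)\le\Phi_n(d)$. Equality forces $b=0$, and then Lemma~\ref{le:walls}(5) applies.

(2) If $b\le3$, there are at most $d$ walls. The unbounded components then lie in distinct unbounded regions of an arrangement of at most $d$ hyperplanes, and the bound follows. If $b\ge4$, then $\lfloor b/2\rfloor\le\frac23(b-1)$, and
\[
N(A_\pm)\le\Phi_{n-1}(a)+\tfrac34(b-1)\lambda_{n-1}\le\Phi_{n-1}(d-1).
\]

(3) By Lemma~\ref{le:walls}(4), we have $r(\R^n)\le\Psi_n(a)$. Hence
\[
N(p)\le\Psi_n(a)+\tfrac98\lfloor b/2\rfloor\lambda_n\le\Psi_n\bigl(a+2\lfloor b/2\rfloor\bigr)\le\Psi_n(d).
\]

Products of linear polynomials attain each of the three bounds. \qed

\section{Conclusion and open questions}\label{se:outlook}

In fixed dimension, the maximal number of components of $\Omega(p)$ grows like $d^n$. Hyperplane arrangements are exactly extremal among hyperbolic polynomials and among tame polynomials of large degree, for complex as well as for real coefficients.

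The bound on the number of singular branches was used only to prove the claim in Proposition~\ref{pr:sheets}. With three such branches at one point, the sum occurring there could involve three different cuts, because the three cuts that single out the parts of a partition into three parts have a constant sum. Our argument does not exclude that sheets end at such a point.

\begin{question}
Does Theorem~\ref{th:main} hold without the tameness assumption? How small can $d_0(n)$ be taken?
\end{question}

For bounded components we have determined only the leading term, and the example in Corollary~\ref{co:order} suggests the exact value.

\begin{question}
For large $d$, is $\Phi_n(d-2)$ the maximal number of bounded components of $\Omega(p)$?
\end{question}

\end{document}
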